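\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newcommand{\ve}{\varepsilon}
\newcommand{\e}{{\bf e}}
\newcommand{\bE}{{\bf E}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pot}{L^2_{\rm pot}}
\newcommand{\potG}{L^2_{{\rm pot},\Gamma}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\title{A simpler derivation of the macroscopic model for plant tissues with randomly distributed cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Piatnitski and Ptashnyk homogenized a model of plant tissue which couples poroelastic walls, Stokes flow in randomly placed cells, and calcium--pectin chemistry. We give a simpler, self-contained proof of their result. The mechanical equations are written as one identity for one velocity field, whose first energy identity yields both the a priori estimates and the strong two-scale convergence of the strain. The transmission conditions pass to the limit by orthogonality, and the membrane reaction is converted into a volume term. The convergence proof needs no higher energy estimates, no solenoidal extensions and no traces on the probability space. We also correct the effective drift and make explicit the conditions on the geometry, the time interval and the data that the original argument uses.
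\end{abstract}

\section{Introduction}

A plant tissue consists of fluid-filled cells held together by a porous elastic network of walls and middle lamella. The stiffness of the network depends on calcium--pectin cross-links, which in turn are broken by strain. The cells are small and irregularly placed, so that describing the tissue as a whole is a problem of stochastic homogenization.

Elasticity, flow and chemistry in a cell tissue were homogenized in \cite{JMN}, with the chemistry acting on the mechanics. Two-way coupling in cell walls was studied in \cite{PS} and, for locally periodic structures, in \cite{P26}. The model considered here was introduced by Piatnitski and Ptashnyk, who treated periodic cells in \cite{PP17} and random cells in \cite[Theorems 3.1 and 3.2]{PP}. We know of no other proof in the random case. The proof in \cite{PP} imports its a priori estimates from \cite{PP17}, including bounds on the accelerations. It extends the calcium concentration across the membranes and the fluid velocity as a solenoidal field, uses test functions matched on the membranes, and develops traces and two-scale limits with respect to a Palm measure.

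We replace these tools by four observations.
\begin{enumerate}
\item If the wall and fluid velocities are glued into one field, the cell pressure enters only through its difference from the wall pressure. This difference tends to zero, so test functions need not be solenoidal or matched.
\item The first energy identity suffices. One computation with time averages proves it for both the microscopic and the limit problem.
\item The no-slip condition and the continuity of calcium are linear constraints in each cell. One orthogonality lemma carries both to the limit.
\item Up to an error $O(\ve)$, an integral over the membranes is an integral over the cells with a bounded stationary weight.
\end{enumerate}

Several ingredients are borrowed. Stochastic two-scale convergence is due to Zhikov and Piatnitski \cite{ZP}. The use of an exponentially weighted energy for strong convergence, and of the Alikakos iteration \cite{Al} for this model, comes from \cite{PP17,PP}; a time-integrated energy identity is used similarly in \cite{CH}. Regularisation in time is the classical route to energy identities \cite{LM}. The compactness argument for the concentrations is of the type given in \cite{MZ}. Turning surface into volume integrals goes back at least to \cite{CD}, and working inclusion by inclusion is familiar from high-contrast random media \cite{CCV}.

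Our statements differ from those printed in \cite{PP} in four respects.
\begin{itemize}
\item The effective drift and two misprints are corrected (Remark~\ref{rem:formulas}).
\item Conditions on the cells that are used tacitly in \cite{PP} are stated (Assumption~\ref{as:geom}).
\item A uniform bound on the time derivative of the elasticity tensor is taken for granted in \cite{PP}. We could not derive it for large times. We prove the theorems under this bound, and show that without it they hold for as long as the macroscopic solution does not blow up.
\item The time regularity of the limit asserted in \cite{PP} fails for some admissible data (Remark~\ref{rem:reg}). We prove it for compatible data. The convergence itself needs no compatibility.
\end{itemize}

Sections~\ref{s:model} and~\ref{s:main} contain the model and the results, and Sections~\ref{s:est} and~\ref{s:conv} the estimates and compactness. The mechanical equations are homogenized in Section~\ref{s:mech}, strong convergence is shown in Section~\ref{s:strong}, and the chemistry is treated in Section~\ref{s:chem}. Section~\ref{s:time} deals with the time interval and with regularity.

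\section{Microscopic model}\label{s:model}

Let $(\Omega,\mathcal F,\mathcal P)$ be a probability space with separable $L^2(\Omega)$ and expectation $\Ex$, and let $\T_y$, $y\in\mathbb R^3$, be an ergodic measure-preserving dynamical system on it. The realisation of a function $f$ on $\Omega$ is $y\mapsto f(\T_y\omega)$. We write $\e$ for the symmetric gradient, $\nabla_\omega$ and $\e_\omega$ for derivatives along realisations, and
\[
[g]^\ve(t,x)=g(t,x,\T_{x/\ve}\omega).
\]
Split $\Omega=\Omega_e\cup\Omega_f$ into two sets with indicators $\chi_e,\chi_f$ and probabilities $\vartheta_e,\vartheta_f>0$. The \emph{cells} $Y$ are the components of $\{y:\T_y\omega\in\Omega_f\}$. Their boundaries form the membrane $\Gamma$, of which a stationary part $\widetilde\Gamma$ is impermeable to calcium. With $\Pi_\tau$ the tangential projection, put
\[
H^1_\tau(Y)=\{\eta\in H^1(Y)^3:\Pi_\tau\eta=0\text{ on }\partial Y\},\qquad
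H^1_\Gamma(Y)=\{z\in H^1(Y):z=0\text{ on }\partial Y\setminus\widetilde\Gamma\}.
\]

\begin{assumption}\label{as:geom}
\begin{enumerate}
\item The cells have uniform Lipschitz character, uniformly bounded diameters, and mutual distances at least $2d>0$.
\item For each cell, $\partial Y$ is connected, $\partial Y\setminus\widetilde\Gamma$ has positive area, and the normal traces of $H^1_\tau(Y)$ are dense in $L^2(\partial Y)$.
\end{enumerate}
\end{assumption}

Item 2 is tacit in \cite{PP}. Its first two conditions are needed for the extensions in \cite[Lemma 4.3]{PP}, since a wall fragment enclosed in a cell, or a sealed cell, would keep its own concentrations. The third is what makes the weak formulation express the normal stress condition in \eqref{mech} below. It holds whenever $\partial Y$ is piecewise $C^2$, but it can fail for rough boundaries \cite[Sections 3, 4]{Co}.

Let $G\subset\mathbb R^3$ be a bounded $C^{1,\alpha}$ domain and $G_T=(0,T)\times G$. The conditions on $\partial G$ are imposed on the wall material, so, as in \cite{PP17}, no cell is cut by $\partial G$. We let $G_f^\ve$ be the union of the sets $\ve Y$ whose $\ve d$-neighbourhood lies in $G$, and $G_e^\ve=G\setminus\overline{G_f^\ve}$. The indicators of these sets are $\chi_f^\ve,\chi_e^\ve$, the membranes are $\Gamma^\ve\supset\widetilde\Gamma^\ve$, and $n$ points out of $G^\ve_e$. We omit the superscript $\ve$ in the rest of this section.

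The pectin densities $b=(b_1,b_2,b_3)$ and the calcium concentration $c$ satisfy
\begin{equation}\label{chem}
\begin{aligned}
&\partial_tb=\dv(D_b(b_3)\nabla b)+g_b(c,b,\e(u)),\quad \partial_tc=\dv(D_e(b_3)\nabla c)+g_e(c,b,\e(u))&&\text{in }G_e^\ve,\\
&\partial_tc=\dv(D_f\nabla c-\mathcal G(v)c)+g_f(c)&&\text{in }G_f^\ve,\\
&D_b\nabla b\cdot n=\ve R(b)\ \text{ on }\Gamma^\ve,\qquad D_b\nabla b\cdot n=F_b(b),\quad D_e\nabla c\cdot n=F_c(c)&&\text{on }\partial G.
\end{aligned}
\end{equation}
Across $\Gamma^\ve\setminus\widetilde\Gamma^\ve$ both $c$ and its normal flux are continuous, and on $\widetilde\Gamma^\ve$ the flux vanishes on either side. The wall displacement $u$, the pressures $p,p_f$ and the fluid velocity $v$ (denoted by $\partial_tu_f$ in \cite{PP}) satisfy
\begin{equation}\label{mech}
\begin{aligned}
&\rho_e\partial_t^2u-\dv(\bE\e(u))+\nabla p=0,\qquad \rho_p\partial_tp-\dv(K\nabla p-\partial_tu)=0&&\text{in }G_e^\ve,\\
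&\rho_f\partial_tv=\dv\sigma_f,\qquad \sigma_f=\ve^2\mu\,\e(v)-p_fI,\qquad \dv v=0&&\text{in }G_f^\ve,\\
&(\bE\e(u)-pI)n=\sigma_fn,\qquad n\cdot\sigma_fn=-p&&\text{on }\Gamma^\ve,\\
&\Pi_\tau\partial_tu=\Pi_\tau v,\qquad(\partial_tu-K\nabla p)\cdot n=v\cdot n&&\text{on }\Gamma^\ve,\\
&\bE\e(u)n=F_u,\qquad (K\nabla p-\partial_tu)\cdot n=F_p&&\text{on }\partial G.
\end{aligned}
\end{equation}
Here $\rho_e,\rho_p,\rho_f,\mu,D_f$ are positive constants, $K$ is evaluated at $\T_{x/\ve}\omega$, and
\[
\bE=\bE_1(\T_{x/\ve}\omega,\xi),\qquad \xi(t,x)=\int_0^t\kappa(t-s)\,b_3(s,x)\,ds .
\]
The initial values of $b,c,u,\partial_tu,p,v$ are $b_0,c_0,u_0^\ve,u^1_{e0},p_0^\ve,u^1_{f0}$.

\begin{assumption}\label{as:data}
\begin{itemize}
\item[A1.] $D_e$ and the entries of the diagonal matrix $D_b$ are continuous and lie between two positive constants.
\item[A2.] $\bE_1(\omega,\xi)$ has the symmetries of an elasticity tensor, is uniformly positive for $\xi\ge0$, and is bounded together with two derivatives in $\xi$. The kernel $\kappa\ge0$ is smooth and $\kappa(0)=0$.
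\item[A3.] The matrix $K(\omega)$ is bounded and uniformly positive.
\item[A4.] $\mathcal G$ is bounded and Lipschitz.
\item[A5.] For non-negative concentrations, $g_f,F_c$ are Lipschitz, $R,F_b$ are locally Lipschitz with linear growth, and, with $z=(c,b,A)$ and $g=(g_b,g_e)$,
\begin{gather*}
|g_b(z)|\le C(1+c+|b|+|b||A|),\qquad |g_e(z)|\le C(1+c+|b|)(1+|A|),\\
|g(z)-g(z')|\le C(1+|z|+|z'|)|z-z'|.
\end{gather*}
\item[A6.] $b_0,c_0$ are bounded and non-negative, $u^1_{e0}\in H^1(G)^3$, and $u^1_{f0}\in H^2(G)^3$ is solenoidal in the cells. Further, $F_u\in H^2(0,T;L^2(\partial G))^3$ and $F_p\in H^1(0,T;L^2(\partial G))$. For given $f_u,f_p$ in $L^2(G)$, the functions $u_0^\ve,p_0^\ve$ vanish on $\partial G$ and solve
\[
\dv(\bE(0)\e(u_0^\ve))=f_u\text{ in }G_e^\ve,\quad \bE(0)\e(u_0^\ve)n=\ve^2\mu\Pi_\tau(\e(u^1_{f0})n)\text{ on }\Gamma^\ve,\quad \dv(K\nabla p_0^\ve)=f_p\text{ in }G.
\]
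\end{itemize}
\end{assumption}

These conditions are taken from \cite[Assumption 2]{PP}. That paper also uses, as though it followed from them, the existence of $\gamma$ independent of $\ve$ such that
\begin{equation}\label{H}
\partial_t\bE^\ve\le\gamma\,\bE^\ve\quad\text{as quadratic forms on }(0,T)\times G_e^\ve; \tag{H}
\end{equation}
see \cite[Section 7]{PP}. Now $\partial_t\bE^\ve$ is controlled by $\sup b_3^\ve$, which is controlled by the energy, which is controlled by $\partial_t\bE^\ve$. We can close this loop only for short times, and therefore list \eqref{H} separately.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(G)$, or of $L^2(G\times\Omega)$ in the limit problem, and $\langle\cdot,\cdot\rangle$ for the product of $L^2(\partial G)$. Derivatives of functions that jump on $\Gamma^\ve$ are taken in each phase. The functions $u,p,b$ are extended to $G$ by Lemma~\ref{l:geom} below, and the extension of $b$ is truncated so that it keeps the same pointwise bounds. We put $v=\partial_tu$ in the walls, and
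\begin{gather*}
\rho=\rho_e\chi_e+\rho_f\chi_f,\qquad D=D_e\chi_e+D_f\chi_f,\\
S=\chi_e\e(u),\qquad \Sigma=\ve\chi_f\e(v),\qquad q=\nabla p,\qquad \Lambda(t)=\int_0^t\chi_f(p_f-p)\,ds .
\end{gather*}
Let $V^\ve$ consist of the vector fields which are $H^1$ in each phase and whose tangential part is continuous across $\Gamma^\ve$.

\begin{definition}
A solution consists of functions such that $v,p,S,\Lambda\in C([0,T];L^2(G))$, $q,\Sigma\in L^2(G_T)$, $\dv v=0$ in the cells and $\int_0^tv\,ds\in V^\ve$, together with non-negative $b,c\in L^\infty(0,T;L^2)$ with square integrable gradients, $c$ being continuous across $\Gamma^\ve\setminus\widetilde\Gamma^\ve$. They take the initial values, and satisfy
\begin{multline}\label{weak}
\big[(\rho v,\phi)+\rho_p(\chi_ep,\psi)\big]_0^t+\int_0^t\Big\{(\bE S,\e(\phi))+\mu(\Sigma,\ve\e(\phi))+(q,\phi)+(\chi_eKq-v,\nabla\psi)\Big\}ds\\
=(\Lambda(t),\dv\phi)+\int_0^t\big\{\langle F_u,\phi\rangle+\langle F_p,\psi\rangle\big\}ds
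\end{multline}
for all $\phi\in V^\ve$ and $\psi\in H^1(G)$, as well as
\begin{equation}\label{weakchem}
\begin{aligned}
\tfrac d{dt}(\chi_eb,\varphi)+(\chi_eD_b\nabla b,\nabla\varphi)&=(\chi_eg_b,\varphi)+\ve\int_{\Gamma^\ve}R(b)\cdot\varphi+\langle F_b(b),\varphi\rangle,\\
\tfrac d{dt}(c,\zeta)+(D\nabla c-\chi_f\mathcal G(v)c,\nabla\zeta)&=(\chi_eg_e+\chi_fg_f,\zeta)+\langle F_c(c),\zeta\rangle
\end{aligned}
\end{equation}
for all $\varphi\in H^1(G)^3$ and all $\zeta$ that are $H^1$ in each phase and continuous across $\Gamma^\ve\setminus\widetilde\Gamma^\ve$.
\end{definition}

Identity \eqref{weak} follows from \eqref{mech} by integration by parts, once the two remaining membrane terms are written as
\[
\int_{\Gamma^\ve}\psi\,v\cdot n=-\int_{G_f^\ve}v\cdot\nabla\psi,\qquad
-\int_{\Gamma^\ve}p\,\phi\cdot n=\int_{G_f^\ve}(\nabla p\cdot\phi+p\dv\phi),
\]
with traces taken from the cells. The solutions considered in \cite{PP} are more regular in time and belong to this class. The homogenization theorems concern given solutions, and we do not discuss their existence.

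\section{Main results}\label{s:main}

Let $\pot$ be the closure in $L^2(\Omega)^3$ of the gradients of functions in $H^1(\Omega)=\{\psi:\psi,\nabla_\omega\psi\in L^2(\Omega)\}$. Define $\potG$ in the same way, but allowing the realisations of $\psi$ to jump on $\widetilde\Gamma$. Let $\mathcal V$ be the space of fields $\eta$ that vanish on $\Omega_e$, satisfy $\eta,\nabla_\omega\eta\in L^2(\Omega_f)$, and whose realisations are solenoidal elements of $H^1_\tau(Y)$ in every cell.

For a symmetric matrix $A$ put $\mathbb U(\xi)A=A+U_{\rm sym}$. The correctors $U\in(\pot)^3$ and $W_p^k,W_u^k,Q_f\in\pot$ are defined by requiring that
\begin{equation}\label{cell}
\chi_e\bE_1(\xi)\mathbb U(\xi)A,\qquad \chi_eK(e_k+W_p^k),\qquad \chi_e(KW_u^k-e_k),\qquad \chi_eKQ_f-\chi_fv_f
\end{equation}
be orthogonal to $\pot$, the first of them row by row. They are unique on $\Omega_e$, as far as they enter \eqref{cell}. The first three problems are the standard ones for perforated media and are solved by the Lax--Milgram lemma \cite{JKO}; $Q_f$ is constructed in Section~\ref{s:mech}. Set
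\begin{gather*}
\bE^{\rm hom}(\xi)A=\Ex[\chi_e\bE_1(\xi)\mathbb U(\xi)A],\qquad K^{\rm hom}e_k=\Ex[\chi_eK(e_k+W_p^k)],\\
K_ue_k=\Ex[\chi_e(e_k-KW_u^k)],\qquad Q(v_f)=\Ex[\chi_fv_f-\chi_eKQ_f].
\end{gather*}
Two-scale convergence is recalled in Section~\ref{s:conv}.

\begin{theorem}\label{t:mech}
Let Assumptions~\ref{as:geom}, \ref{as:data} and \eqref{H} hold. For almost every $\omega$, any sequence of solutions with $\ve\to0$ has a subsequence along which
\begin{gather*}
u^\ve\rightharpoonup u,\quad p^\ve\rightharpoonup p\ \text{ in }L^2(0,T;H^1(G)),\qquad b^\ve\to b,\quad p^\ve\to p\ \text{ in }L^2(G_T),\\
v^\ve\to v=\partial_tu+w,\qquad S^\ve\to\chi_e\mathbb U(\xi)\e(u)\qquad\text{strongly two-scale},
\end{gather*}
and $\Lambda^\ve\to0$ in $L^\infty(0,T;L^1(G))$, so that the limit cell pressure is $p_f=p$. Here $\xi$ is computed from $b_3$, $u\in L^\infty(0,T;H^1(G))\cap W^{1,\infty}(0,T;L^2(G))$ and $w\in L^2(G_T;\mathcal V)$. With $v_f=\chi_fv$, the limit is a weak solution of
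\begin{equation}\label{macro}
\begin{aligned}
&\vartheta_e\rho_e\partial_t^2u+\rho_f\Ex\,\partial_tv_f-\dv(\bE^{\rm hom}(\xi)\e(u))+\nabla p=0&&\text{in }G_T,\\
&\vartheta_e\rho_p\partial_tp-\dv\big(K^{\rm hom}\nabla p-K_u\partial_tu-Q(v_f)\big)=0&&\text{in }G_T,\\
&\bE^{\rm hom}(\xi)\e(u)n=F_u,\qquad\big(K^{\rm hom}\nabla p-K_u\partial_tu-Q(v_f)\big)\cdot n=F_p&&\text{on }\partial G,
\end{aligned}
\end{equation}
\begin{equation}\label{fluid}
\Ex\big[\rho_f\partial_tv_f\cdot\eta+\mu\,\e_\omega(v_f):\e_\omega(\eta)+(\nabla p+P^1)\cdot\eta\big]=0\qquad\text{for all }\eta\in\mathcal V,
\end{equation}
where $P^1=\sum_k(\partial_kp\,W_p^k+\partial_tu_k\,W_u^k)+Q_f$. The initial values of $u,p$ are the weak limits $u_0,p_0$ of $u_0^\ve,p_0^\ve$, and those of $\partial_tu,v_f$ are $u^1_{e0},u^1_{f0}$.
\end{theorem}

The inclusion $w\in\mathcal V$ says that $v_f$ is solenoidal in the cells and that $\Pi_\tau v_f=\Pi_\tau\partial_tu$ on $\Gamma$. In \cite{PP} the fluid velocity and the test fields $\varphi$ are continued to solenoidal fields on all of $\Omega$. Taking $\eta=\chi_f\varphi$ and using $\Ex[P^1\cdot\varphi]=0$ gives \eqref{fluid} in the form stated there.

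For the chemistry, define $W_b^j\in\pot$ and $W_c^j,Z\in\potG$ by
\begin{equation}\label{cellchem}
\chi_e(e_j+W_b^j)\perp\pot,\qquad D(e_j+W_c^j)\perp\potG,\qquad DZ-\chi_f\mathcal G(v_f)\perp\potG .
\end{equation}
The effective diffusion matrix of $b_k$ has columns $D_b^{kk}\,\Ex[\chi_e(e_j+W_b^j)]$, and we write $D_{b,\rm eff}$ for these three matrices. Further,
\[
D_{\rm eff}e_j=\Ex[D(e_j+W_c^j)],\qquad u_{\rm eff}=\Ex[\chi_f\mathcal G(v_f)-DZ].
\]
Let $\sigma(\omega)=|\partial Y|/|Y|$ if the origin lies in a cell $Y$, and $\sigma(\omega)=0$ otherwise. Then $\Ex\sigma$ is the mean membrane area per unit volume, that is, the total mass of the Palm measure in \cite{PP}.

\begin{theorem}\label{t:chem}
In the setting of Theorem~\ref{t:mech}, the subsequence can be chosen so that also $c^\ve\to c$ in $L^2(G_T)$. The limits $b,c$ belong to $L^2(0,T;H^1(G))\cap H^1(0,T;H^1(G)')$ and solve
\begin{equation}\label{macrochem}
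\begin{aligned}
&\vartheta_e\partial_tb-\dv(D_{b,\rm eff}(b_3)\nabla b)=\Ex\big[\chi_eg_b(c,b,\mathbb U(\xi)\e(u))\big]+(\Ex\sigma)R(b)&&\text{in }G_T,\\
&\partial_tc-\dv(D_{\rm eff}(b_3)\nabla c-u_{\rm eff}c)=\Ex\big[\chi_eg_e(c,b,\mathbb U(\xi)\e(u))\big]+\vartheta_fg_f(c)&&\text{in }G_T,\\
&D_{b,\rm eff}\nabla b\cdot n=F_b(b),\qquad(D_{\rm eff}\nabla c-u_{\rm eff}c)\cdot n=F_c(c)&&\text{on }\partial G,
\end{aligned}
\end{equation}
with $b(0)=b_0$ and $c(0)=c_0$.
\end{theorem}

As in the proofs of \cite[Theorems 3.1, 3.2]{PP}, the convergence is along subsequences. It holds for the whole family whenever the limit problem has only one solution; we make no claim on uniqueness.

Call the data \emph{compatible} if the equations give bounded initial values to $\partial_tv^\ve$, $\partial_tp^\ve$ and $\partial_tS^\ve$. This means that $v^\ve(0)\in V^\ve$, that $\|\chi_e^\ve\e(v^\ve(0))\|\le C$, and that at $t=0$ the two integrands in \eqref{weak} differ by at most $C(\|\phi\|+\|\chi_e^\ve\psi\|)$ whenever $\dv\phi=0$ in the cells.

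\begin{theorem}\label{t:time}
Let Assumptions~\ref{as:geom} and \ref{as:data} hold.
\begin{enumerate}
\item[(i)] Without \eqref{H}, one of the following occurs along a subsequence. Either Theorems~\ref{t:mech} and~\ref{t:chem} hold on $(0,T)$, or there is $T_*\in(0,T]$ such that they hold on every $(0,t)$ with $t<T_*$, and the macroscopic strain $\|\e(u(t))\|$ is unbounded as $t\uparrow T_*$.
\item[(ii)] Let \eqref{H} hold, let the data be compatible, and let each $u^\ve$ lie in $H^1(0,T;H^1(G))$, as in \cite{PP}. Then $u\in H^2(0,T;L^2(G))\cap H^1(0,T;H^1(G))$, $p\in H^1(0,T;L^2(G))$, $v_f\in H^1(0,T;L^2(G\times\Omega))$, and $\chi_f^\ve p_f^\ve\rightharpoonup\chi_fp$ two-scale.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:formulas}
In \cite{PP} the drift is $\Ex[\chi_f(\mathcal G-D_fZ)]$, where $\chi_f(D_fZ-\mathcal G)\perp\pot$. This is identically zero, because some potential field equals $e_j$ in every cell. Yet if $D_e=D_f$, $\widetilde\Gamma=\emptyset$ and $\mathcal G$ is constant, the microscopic flux converges weakly to $D_f\nabla c-\vartheta_f\mathcal Gc$. So the printed drift must be changed, and \eqref{cellchem} is what the two-scale identity in \cite[Section 8]{PP} actually gives. The factor $\rho_f$ in \eqref{macro} and the sign of $\chi_fv_f$ in \eqref{cell} are misprinted in \cite[Section 3]{PP}; ours agree with \cite[Section 6]{PP}.
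\end{remark}

\begin{remark}\label{rem:reg}
Part (ii) needs some condition beyond A6. If $\partial_tv\in L^2$, then \eqref{fluid} is a parabolic equation for $w$ in which $\partial_tw$ and the source are square integrable. Hence $w\in C([0,T];L^2(G;\mathcal V))$. But $w(0)=\chi_f(u^1_{f0}-u^1_{e0})$ is constant in each cell, so it lies in $\mathcal V$ only if $u^1_{f0}=u^1_{e0}$.
\end{remark}

\section{A priori estimates}\label{s:est}

Constants $C$ never depend on $\ve$. In this section we again omit the superscript $\ve$ on the solutions and coefficients.

\begin{lemma}\label{l:geom}
\begin{enumerate}
\item[(i)] There are linear extensions $f\mapsto\bar f$ from $H^1(G_e^\ve)$ to $H^1(G)$, uniformly bounded in $L^2$, with $\|\nabla\bar f\|\le C\|\chi_e\nabla f\|$ for functions and $\|\e(\bar\phi)\|\le C\|\chi_e\e(\phi)\|$ for vector fields. Moreover, for $f\in H^1(G)$ and $\phi\in H^1(G_f^\ve)^3$,
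\[
\|f\|\le C(\|\chi_ef\|+\ve\|\nabla f\|),\qquad \ve\|\chi_f\nabla\phi\|\le C(\|\chi_f\phi\|+\ve\|\chi_f\e(\phi)\|).
\]
\item[(ii)] The function $\sigma$ is bounded, and for $f\in W^{1,1}(G)$
\begin{equation}\label{surf}
\Big|\ve\int_{\Gamma^\ve}f-\int_{G_f^\ve}[\sigma]^\ve f\Big|\le C\ve\int_{G_f^\ve}|\nabla f| .
\end{equation}
\item[(iii)] For each cell there is a least constant $\lambda(Y)<\infty$ such that $\|z\|_{L^2(Y)}\le\lambda\|\nabla z\|_{L^2(Y)}$ on $H^1_\Gamma(Y)$, and such that every $h\in L^2(Y)$ equals $\dv\eta$ for some $\eta\in H^1_\tau(Y)$ with $\|\eta\|_{H^1(Y)}\le\lambda\|h\|_{L^2(Y)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling it suffices to consider one cell and $\ve=1$. Cover $\partial Y$ by boundedly many coordinate cylinders of fixed size within distance $d$ of $Y$. Let $O$ be the union of their parts outside $Y$; it is connected because $\partial Y$ is. Both $O$ and $Y$ are unions of boundedly many uniformly overlapping pieces that are star-shaped with respect to balls of fixed radius. So the Poincar\'e and Korn inequalities hold in them with uniform constants \cite[Chapter I]{OSY}.

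To extend a function, subtract its mean over $O$, reflect the remainder into $Y$ with a partition of unity, and add the mean back. For a vector field use the nearest rigid motion instead of the mean. The two further inequalities in (i) are Friedrichs' inequality for $f-\bar f$ and Korn's inequality in $Y$. Part (ii) follows from the $L^1$ trace and Poincar\'e inequalities for $f$ minus its mean over $Y$.

The first claim in (iii) is Poincar\'e's inequality. For the second, Bogovskii's theorem says that $\dv$ maps $H^1_0(Y)^3$ onto the functions of mean zero, and by Assumption~\ref{as:geom} some field in $H^1_\tau(Y)$ has non-zero flux.
\end{proof}

Objects defined cell by cell through quadratic minimisation, such as $\lambda$, are realisations of measurable functions on $\Omega$. To see this, penalise the constraints and minimise over polynomials with rational coefficients, which are dense in $H^1(Y)$. If $B_N^\ve$ is the union of the cells in $G_f^\ve$ with $\lambda>N$, Birkhoff's theorem therefore gives
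\begin{equation}\label{bad}
\lim_{N\to\infty}\limsup_{\ve\to0}|B_N^\ve|=0 .
\end{equation}

\begin{lemma}\label{l:chem}
Let $I(t)=\int_0^t\|S\|^{10}ds\le N$. Then the following are bounded on $(0,t)$ by a constant depending only on $N$ and the data: $b$, $\partial_t\bE$ and $\partial_t^2\bE$ in $L^\infty$; $c$ in $L^\infty(0,t;L^4(G))$; $\nabla b$ and $\nabla c$ in $L^2$; $\partial_t(\chi_eb)$ and $\partial_tc$ in $L^2(0,t;H^1(G)')$.
\end{lemma}

\begin{proof}
For $0\le a\in L^2(G)$ and $y\in H^1(G_e^\ve)$ put
\[
B_a(y)=\int_{G_e^\ve}(1+a)y^2+\ve\int_{\Gamma^\ve}y^2+\int_{\partial G}y^2 .
\]
By Lemma~\ref{l:geom}, the embedding $H^1(G_e^\ve)\subset L^6$ is uniform, and the surface integrals are at most $C\|\bar y^2\|_{W^{1,1}(G)}$. With norms over $G_e^\ve$, H\"older's inequality gives
\[
B_a(y)\le C(1+\|a\|)\|y\|_{L^2}^{1/2}\|y\|_{H^1}^{3/2}\le C(1+\|a\|)\|y\|_{L^1}^{1/5}\|y\|_{H^1}^{9/5}.
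\]
Hence, for $M\ge1$ and $\delta>0$,
\begin{equation}\label{key}
MB_a(y)\le\delta\|\nabla y\|_{L^2}^2+C_\delta M^{10}(1+\|a\|)^{10}\|y\|_{L^1}^2 .
\end{equation}

Test \eqref{weakchem} with $1+b_j$ and $1+c$, and use \eqref{key} with $a=|S|$. The convection term is absorbed because $\mathcal G$ is bounded. Gronwall's lemma bounds $b,c$ in $L^\infty(0,t;L^2)$ and their gradients in $L^2$.

Next put $\beta_j=1+b_j$ and test with $\beta_j^{r-1}$, $r=2,4,8,\dots$ (To justify this, use $\beta_j\min(\beta_j,k)^{r-2}$ and let $k\to\infty$.) For $y_j=\beta_j^{r/2}$ and $a=c+|S|$ we get, with $\delta_0>0$ independent of $r$,
\[
\frac d{dt}\sum_j\|\chi_ey_j\|^2+\delta_0\sum_j\|\chi_e\nabla y_j\|^2\le Cr\sum_jB_a(y_j).
\]
By \eqref{key}, the numbers $m_r=\sup_{(0,t)}\sum_j\int_{G_e^\ve}\beta_j^r$ satisfy $m_r\le C^r+Cr^{10}m_{r/2}^2$. The product of $(Cr^{10})^{1/r}$ over $r=2^k$ converges, so $m_r^{1/r}$ is bounded. This bounds $b$ and, by A2, the time derivatives of $\bE$.

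Testing with $(1+c)^3$ and applying \eqref{key} to $y=(1+c)^2$ bounds $c$ in $L^\infty(0,t;L^4)$. The reaction terms are now bounded in $L^2(0,t;L^{4/3})$, and the remaining bounds follow from \eqref{weakchem} and \eqref{surf}.
\end{proof}

For $X=(v,p,S,\Sigma,q)$ define the energy, the dissipation and the work
\begin{gather*}
\mathcal E=\tfrac12\big[(\rho v,v)+\rho_p\|\chi_ep\|^2+(\bE S,S)\big],\qquad \mathcal D=\mu\|\Sigma\|^2+(\chi_eKq,q),\\
\mathcal W(t)=\big[\langle F_u,u\rangle\big]_0^t+\int_0^t\big(\langle F_p,p\rangle-\langle\partial_tF_u,u\rangle\big)ds .
\end{gather*}

\begin{lemma}\label{l:energy}
Every solution satisfies
\begin{equation}\label{energy}
\mathcal E(t)+\int_0^t\Big(\mathcal D-\tfrac12(\partial_t\bE\,S,S)\Big)ds=\mathcal E(0)+\mathcal W(t).
\end{equation}
Under \eqref{H}, $\sup\mathcal E+\int_0^T\mathcal D\,dt\le C$. Hence the bounds of Lemma~\ref{l:chem} hold on $(0,T)$, and $u$, $p$, $\ve\chi_f\nabla v$ are bounded in $L^\infty(0,T;H^1(G))$, $L^2(0,T;H^1(G))$, $L^2(G_T)$, respectively.
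\end{lemma}

\begin{proof}
For fixed $\ve$, $\bE$ is Lipschitz in time by Lemma~\ref{l:chem}. Write $f_h(t)=h^{-1}\int_t^{t+h}f\,ds$. Subtract \eqref{weak} at time $t$ from \eqref{weak} at time $t+h$, divide by $h$, and take $\phi=v_h(t)$, $\psi=p_h(t)$. The term with $\Lambda$ vanishes and the terms $\pm(q_h,v_h)$ cancel, leaving
\begin{multline}\label{steklov}
\frac d{dt}\mathcal E(X_h)+\mathcal D(X_h)-\tfrac12(\partial_t\bE\,S_h,S_h)\\
=\langle(F_u)_h,\partial_tu_h\rangle+\langle(F_p)_h,p_h\rangle+\big(\bE S_h-(\bE S)_h,\partial_tS_h\big).
\end{multline}
The last term is bounded by a constant times $\sup\|S\|\cdot\|S(t+h)-S(t)\|$, so it tends to zero in $L^1$ as $h\to0$. Integrate in time, integrate the $F_u$ term by parts, and let $h\to0$. This gives \eqref{energy}.

By A6, $p_0^\ve$ is bounded in $H^1(G)$. For $\phi\in H^1_0(G)^3$ we have
\begin{equation}\label{init}
(\bE(0)S(0),\e(\phi))=-(\chi_ef_u,\phi)+O(\ve)\|\phi\|_{H^1},
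\end{equation}
where the membrane term is estimated by \eqref{surf}. Taking $\phi=u_0^\ve$ bounds $u_0^\ve$ in $H^1(G)$. Korn's inequality in $G$ and Lemma~\ref{l:geom} give
\[
\|u(t)\|_{H^1}\le C\Big(\|u_0^\ve\|+\int_0^t\|v\|\,ds+\|S(t)\|\Big),\qquad\|p\|_{H^1}^2\le C(\mathcal E+\mathcal D).
\]
The estimate now follows from \eqref{energy}, \eqref{H}, the trace theorem on $\partial G$ and Gronwall's lemma.
\end{proof}

From here until Section~\ref{s:time} we assume \eqref{H}.

\begin{lemma}\label{l:press}
$\Lambda$ is bounded in $L^\infty(0,T;L^2(G))$ and tends to zero in $L^\infty(0,T;L^1(G))$.
\end{lemma}

\begin{proof}
If $\phi\in V^\ve$ vanishes on $\partial G$, then \eqref{weak} with $\psi=0$ gives
\[
|(\Lambda(t),\dv\phi)|\le C\big(\|\phi\|+\ve\|\chi_f\nabla\phi\|+\|\chi_e\nabla\phi\|\big).
\]
By Bogovskii's theorem in $G$, there is $\phi\in H^1_0(G)^3$ with $\|\phi\|_{H^1}\le C\|\Lambda(t)\|$ whose divergence is $\Lambda(t)$ in the cells and constant in the walls. Hence $\|\Lambda(t)\|\le C$. Next let $\phi$ vanish in the walls and in $B_N^\ve$, and in the other cells solve $\dv\phi=\Lambda(t)$ by Lemma~\ref{l:geom}(iii). After scaling, this gives $\|\Lambda(t)\|_{L^2(G\setminus B_N^\ve)}\le CN\ve$. Thus $\|\Lambda(t)\|_{L^1}\le CN\ve+C|B_N^\ve|^{1/2}$, and \eqref{bad} applies.
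\end{proof}

\section{Convergence results}\label{s:conv}

Fix a countable algebra that contains $\Omega_f$ and generates $\mathcal F$ up to null sets. A \emph{step function} is a finite sum $g=\sum g_i(t,x)\chi_{A_i}(\omega)$, with disjoint $A_i$ from this algebra and $g_i\in L^2(G_T)$. A bounded sequence $f^\ve$ in $L^2(G_T)$ converges \emph{weakly two-scale} to $f\in L^2(G_T\times\Omega)$ if $\int_{G_T}f^\ve[g]^\ve\to\Ex\int_{G_T}fg$ for every step function $g$. It converges \emph{strongly two-scale} if for each $\delta>0$ there is a step function $g$ with
\[
\|f-g\|_{L^2(G_T\times\Omega)}<\delta,\qquad\limsup_{\ve\to0}\|f^\ve-[g]^\ve\|_{L^2(G_T)}<\delta .
\]
We use the following basic properties, valid for almost every $\omega$; see \cite{ZP}. All but (T3) follow directly from Birkhoff's theorem and the density of step functions.
\begin{itemize}
\item[(T1)] A bounded sequence has a weakly two-scale convergent subsequence. One may pass to the limit in the integral of a weakly convergent sequence times a strongly convergent one.
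\item[(T2)] Lipschitz functions preserve strong convergence. A uniformly bounded, strongly convergent factor preserves both weak and strong convergence.
\item[(T3)] If $f^\ve\rightharpoonup f$ in $L^2(0,T;H^1(G))$, then along a subsequence $f^\ve\rightharpoonup f$ and $\nabla f^\ve\rightharpoonup\nabla f+F^1$ two-scale, with $F^1\in L^2(G_T;\pot)$.
\item[(T4)] For each $\psi\in L^2(\Omega)$, $[\psi]^\ve\to\psi$ strongly two-scale.
\end{itemize}
Functions on $\Omega$ will be drawn from fixed countable dense families, so that one exceptional null set serves throughout. Since $\chi_j^\ve=[\chi_j]^\ve$ outside a boundary layer of width $O(\ve)$, we have $\chi_j^\ve\to\chi_j$ strongly two-scale.

Let $X(Y)$ stand for $H^1_\tau(Y)$, for its solenoidal subspace, or for $H^1_\Gamma(Y)$. Let $\mathcal X$ be the space of functions $z$ that vanish on $\Omega_e$, satisfy $z,\nabla_\omega z\in L^2(\Omega_f)$, and have realisations in $X(Y)$ in every cell. The pairs $(z,\nabla_\omega z)$ with $z\in\mathcal X$ form a closed subspace of $L^2(\Omega_f)$, since convergence in $L^2(\Omega)$ implies local convergence of almost all realisations along a subsequence.

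\begin{lemma}\label{l:cell}
If $(a,A)\in L^2(\Omega_f)$ is orthogonal to this subspace, then almost surely its realisation satisfies $\int_Y(a\cdot\zeta+A:\nabla\zeta)=0$ for every cell $Y$ and every $\zeta\in X(Y)$.
\end{lemma}

\begin{proof}
In each cell let $z\in X(Y)$ represent this functional in the scalar product of $H^1(Y)$. By uniqueness $z$ is stationary, and
\[
\int_Y(|z|^2+|\nabla z|^2)=\int_Y(a\cdot z+A:\nabla z)\le\int_Y(|a|^2+|A|^2).
\]
By stationarity and Fubini's theorem, replacing a field by its cell averages does not change its expectation. So $z\in\mathcal X$, and $\Ex(|z|^2+|\nabla_\omega z|^2)=\Ex(a\cdot z+A:\nabla_\omega z)=0$.
\end{proof}

The spaces $H^1_\tau(Y)$ and $H^1_\Gamma(Y)$ are stable under multiplication by smooth functions. Suppose that $z^\ve$ vanishes in the walls and, after rescaling, belongs to one of these spaces in each cell. For $(a,A)$ as in the lemma and $\varphi\in C_0^\infty(G_T)$, the choice $\zeta=\varphi z^\ve$ gives
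\begin{equation}\label{orth}
\int_{G_T}\varphi\,\big([a]^\ve\cdot z^\ve+[A]^\ve:\ve\nabla z^\ve\big)=-\ve\int_{G_T}z^\ve\cdot[A]^\ve\nabla\varphi .
\end{equation}

\begin{lemma}\label{l:compmech}
Along a subsequence, $u_0^\ve\rightharpoonup u_0$ and $p_0^\ve\rightharpoonup p_0$ in $H^1(G)$, $u^\ve\rightharpoonup u$ and $p^\ve\rightharpoonup p$ in $L^2(0,T;H^1(G))$, and weakly two-scale
\[
S^\ve\rightharpoonup S=\chi_e(\e(u)+U^1_{\rm sym}),\quad q^\ve\rightharpoonup q=\nabla p+P^1,\quad v^\ve\rightharpoonup v=\partial_tu+w,\quad \Sigma^\ve\rightharpoonup\Sigma=\e_\omega(w).
\]
Here $U^1$ and $P^1$ are potential fields, $w\in L^2(G_T;\mathcal V)$, and $u(0)=u_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:energy}, (T1) and (T3), only the structure of $v$ and $\Sigma$ needs proof. Let $H$ be the two-scale limit of $\ve\chi_f^\ve\nabla v^\ve$; it is trace-free. The field
\[
z^\ve(t)=\int_0^tv^\ve\,ds-u^\ve(t)+u_0^\ve
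\]
vanishes in the walls and has zero tangential trace in the cells. Also $(z^\ve,\ve\nabla z^\ve)\rightharpoonup(z,\int_0^tH\,ds)$, where $z=\int_0^tv\,ds-u+u_0$. Since $z=0$ on $\Omega_e$, we get $u\in W^{1,\infty}(0,T;L^2(G))$ and $u(0)=u_0$.

Take $X(Y)=H^1_\tau(Y)$ in \eqref{orth}. The right-hand side tends to zero, so $(z,\int_0^tH\,ds)$ is orthogonal to every pair $(a,A)$ in Lemma~\ref{l:cell}. Its time derivative $(w,H)$ has the same property. Hence $w$ takes values in $\mathcal X$ and $\nabla_\omega w=H$. As $H$ is trace-free, $w$ takes values in $\mathcal V$.
\end{proof}

\begin{lemma}\label{l:compchem}
Along a subsequence, $b^\ve\to b$ and $c^\ve\to c$ in $L^2(G_T)$ and in $L^2((0,T)\times\partial G)$, with $b,c\in L^2(0,T;H^1(G))$. Moreover $\nabla b^\ve\rightharpoonup\nabla b+B^1$ and $\nabla c^\ve\rightharpoonup\nabla c+C^1$ two-scale, where $B^1$ takes values in $(\pot)^3$ and $C^1$ in $\potG$.
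\end{lemma}

\begin{proof}
Let $\bar c^\ve$ be the extension of the wall part of $c^\ve$. We may assume that $b^\ve\rightharpoonup b$ and $\bar c^\ve\rightharpoonup c$ in $L^2(0,T;H^1(G))$. By Lemma~\ref{l:chem} and the Aubin--Lions lemma, $\chi_e^\ve b^\ve\to\vartheta_eb$ strongly in $L^2(0,T;H^1(G)')$. Pairing this with $b^\ve$ gives $\int_{G_T}\chi_e^\ve|b^\ve|^2\to\vartheta_e\int_{G_T}|b|^2$. So $\chi_e^\ve(b^\ve-b)\to0$ in $L^2(G_T)$, and $b^\ve\to b$ by Lemma~\ref{l:geom}(i).

The difference $z^\ve=c^\ve-\bar c^\ve$ lies, after rescaling, in $H^1_\Gamma(Y)$ in each cell. Its $L^2$ norm outside $B_N^\ve$ is therefore at most $CN\ve$. It is also bounded in $L^{10/3}(G_T)$, by Lemma~\ref{l:chem} and interpolation. So $z^\ve\to0$ in $L^2(G_T)$ by \eqref{bad}. Pairing $c^\ve$ with $\bar c^\ve$ as above now shows that $c^\ve\to c$. Convergence on $\partial G$ follows from $\|f\|^2_{L^2(\partial G)}\le C\|f\|\|f\|_{H^1}$.

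Property (T3) applies to $b^\ve$ and $\bar c^\ve$. If $A\perp\potG$, then \eqref{orth} with $a=0$ gives
\[
\int_{G_T}\varphi[A]^\ve\cdot\nabla z^\ve=-\int_{G_T}z^\ve[A]^\ve\cdot\nabla\varphi\to0 .
\]
Hence the two-scale limit of $\nabla z^\ve$ takes values in $\potG$.
\end{proof}

It follows that $\xi^\ve\to\xi$ and $\partial_t\xi^\ve\to\partial_t\xi$ in $L^2(G_T)$. Approximate $\xi$ by functions with finitely many rational values and use A2 and (T4). This shows that the bounded sequences $\bE^\ve$ and $\partial_t\bE^\ve$ converge strongly two-scale to $\bE=\bE_1(\omega,\xi)$ and $\partial_t\bE$.

\section{Macroscopic equations for the flow and the deformation}\label{s:mech}

\begin{proof}[Proof of Theorem~\ref{t:mech}, apart from strong convergence]
Insert into \eqref{weak} the test functions
\[
\phi^\ve=\varphi+\varphi_1[\eta_1]^\ve+\ve\varphi_2[\phi_2]^\ve,\qquad \psi^\ve=\psi+\ve\psi_1[\psi_2]^\ve .
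\]
Here $\varphi,\psi$ are smooth on $\overline G$, $\varphi_1,\varphi_2,\psi_1\in C_0^\infty(G)$, $\eta_1\in\mathcal V$, and $\phi_2,\psi_2$ have components in $H^1(\Omega)$. They are admissible for small $\ve$. All the test factors in \eqref{weak} converge strongly two-scale, including $\chi_f^\ve\dv\phi^\ve$, because $\eta_1$ is solenoidal. By Lemma~\ref{l:press}, $\Lambda^\ve\rightharpoonup0$ two-scale.

Multiply by a continuous function of $t$, integrate, and let $\ve\to0$. By linearity and density we obtain, for almost every $t$,
\begin{multline}\label{limit}
\big[(\rho v,\varphi+\eta)+\rho_p(\chi_ep,\psi)\big]_0^t+\int_0^t\Big\{(\bE S,\e(\varphi)+\Phi)+\mu(\Sigma,\e_\omega(\eta))+(q,\varphi+\eta)\\
+(\chi_eKq-v,\nabla\psi+\Psi)\Big\}ds=\int_0^t\big\{\langle F_u,\varphi\rangle+\langle F_p,\psi\rangle\big\}ds .
\end{multline}
This holds for all $\varphi,\psi$ in $H^1(G)$, $\eta\in L^2(G;\mathcal V)$ and $\Phi,\Psi$ in $L^2(G;\pot)$. The values at $0$ are $p_0$ and $v_0=\chi_eu^1_{e0}+\chi_fu^1_{f0}$.

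We now vary one test function at a time. From $\Phi$ we get $S=\chi_e\mathbb U(\xi)\e(u)$. From $\Psi$ we get $\chi_eKq-v\perp\pot$, so that $Q_f=P^1-\sum_k(\partial_kp\,W_p^k+\partial_tu_k\,W_u^k)$ solves the last problem in \eqref{cell}. Since $\Ex P^1=0$, the functions $\varphi$ and $\psi$ give \eqref{macro}, and $\eta$ gives \eqref{fluid}.

It remains to check the initial values. By \eqref{limit}, $p(t)\rightharpoonup p_0$ as $t\to0$, and $(\rho(v(t)-v_0),\phi)\to0$ for all $\phi$ in the $L^2$-closure $\mathcal H$ of the fields $\varphi+\eta$. Since $v(t)\in\mathcal H$, it suffices to prove that $v_0\in\mathcal H$. This follows if the fields $\chi_fe_j$ lie in the $L^2$-closure of $\mathcal V$.

Let $a\in L^2(\Omega_f)^3$ be orthogonal to $\mathcal V$. By Lemma~\ref{l:cell}, in each cell $a$ annihilates the kernel of the surjection $\dv:H^1_\tau(Y)\to L^2(Y)$. So there is $h\in L^2(Y)$ with $\int_Y(a\cdot\eta+h\dv\eta)=0$ for all $\eta\in H^1_\tau(Y)$. Thus $a=\nabla h$, and $h=0$ on $\partial Y$ by the density of the normal traces. Hence $\int_Ya=0$ and $\Ex[a\cdot\chi_fe_j]=0$, as required.
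\end{proof}

\section{Strong stochastic two-scale convergence of the strain and the velocity}\label{s:strong}

The following lemma completes the proof of Theorem~\ref{t:mech}; the convergence of $p^\ve$ in $L^2(G_T)$ then follows from Lemma~\ref{l:geom}(i).

\begin{lemma}\label{l:strong}
The sequences $v^\ve$, $\chi_e^\ve p^\ve$ and $S^\ve$ converge strongly two-scale.
\end{lemma}

\begin{proof}
\emph{The initial energy.} Pass to the limit in \eqref{init} with $\phi=\varphi+\ve\varphi_2[\phi_2]^\ve$, as in Section~\ref{s:mech}. We find that $(\bE^{\rm hom}(0)\e(u_0),\e(\varphi))=-\vartheta_e(f_u,\varphi)$ for all $\varphi\in H^1_0(G)^3$. Compare the case $\varphi=u_0$ with \eqref{init} for $\phi=u_0^\ve$. This gives
\begin{equation}\label{E0}
\mathcal E^\ve(0)\to\mathcal E_0=\tfrac12\big[(\rho v_0,v_0)+\rho_p\vartheta_e\|p_0\|^2+(\bE^{\rm hom}(0)\e(u_0),\e(u_0))\big].
\end{equation}

\emph{The energy of the limit.} Take the difference of \eqref{limit} at times $t+h$ and $t$, with
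\[
\varphi=\partial_tu_h,\qquad\eta=w_h,\qquad\Phi=\partial_tU^1_h,\qquad\psi=p_h,\qquad\Psi=P^1_h .
\]
This is the computation of Lemma~\ref{l:energy}, and it gives \eqref{steklov} for the limit $X$. Integrate over $(0,t)$, where $t$ is a Lebesgue point, and let $h\to0$. As $u_h(0)\rightharpoonup u_0$ in $H^1(G)$, all terms other than $\mathcal E(X_h(0))$ converge, and so this term has a limit $\mathcal E_+$ too. Thus $X$ satisfies \eqref{energy} for almost every $t$, with $\mathcal E_+$ in place of $\mathcal E(0)$.

We have $v_h(0)\rightharpoonup v_0$ and $p_h(0)\rightharpoonup p_0$. Since the corrector minimises the elastic energy, we also have
\[
(\bE(0)S_h(0),S_h(0))\ge(\bE^{\rm hom}(0)\e(u_h(0)),\e(u_h(0))).
\]
Lower semicontinuity gives $\mathcal E_+\ge\mathcal E_0$.

\emph{Comparison.} By Lemma~\ref{l:chem} we may enlarge $\gamma$ so that \eqref{H} holds on all of $G_T$. Put $\theta(t)=(T-t)e^{-\gamma t}$, so that $-\theta'=e^{-\gamma t}+\gamma\theta$. Multiplying \eqref{energy} by $-\theta'$ and integrating gives
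\[
\mathcal Q^\ve(X^\ve):=\int_0^T\Big(-\theta'\mathcal E^\ve+\theta\mathcal D^\ve-\tfrac\theta2(\partial_t\bE^\ve S^\ve,S^\ve)\Big)dt=T\mathcal E^\ve(0)-\int_0^T\theta'\mathcal W^\ve dt .
\]
The quadratic form $\mathcal Q^\ve$ dominates $\int_0^Te^{-\gamma t}\mathcal E^\ve dt$. Its coefficients are bounded and converge strongly two-scale to those of the corresponding limit form $\mathcal Q$. The work is linear in $u^\ve,p^\ve,u_0^\ve$, so it passes to the weak limit. Therefore
\[
\lim_{\ve\to0}\mathcal Q^\ve(X^\ve)=T\mathcal E_0-\int_0^T\theta'\mathcal W\,dt\le T\mathcal E_+-\int_0^T\theta'\mathcal W\,dt=\mathcal Q(X).
\]
For any step function $g$, expanding the square now gives
\[
\limsup_{\ve\to0}\mathcal Q^\ve(X^\ve-[g]^\ve)\le\mathcal Q(X-g)\le C\|X-g\|^2_{L^2(G_T\times\Omega)} .
\]
The right-hand side can be made arbitrarily small, which proves the lemma.
\end{proof}

The particular form of $u_0^\ve,p_0^\ve$ in A6 was used only to bound them in $H^1(G)$ and to prove \eqref{E0}. The theorems hold for any data with these two properties.

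\section{Macroscopic equations for $b$ and $c$}\label{s:chem}

\begin{proof}[Proof of Theorem~\ref{t:chem}]
Integrate \eqref{weakchem} in time against $\varphi+\ve\varphi_1[\psi]^\ve$. Here $\varphi$ is smooth on $\overline{G_T}$ and vanishes at $t=T$, and $\varphi_1\in C_0^\infty(G_T)$. The function $\psi$ is bounded and belongs to $H^1(\Omega)$; in the equation for $c$ it may jump on $\widetilde\Gamma$. By truncation, the gradients of such functions are dense in $\pot$ and $\potG$, respectively. The sources are bounded in $L^1$, so the second summand contributes only through its gradient.

\emph{Reactions.} Let $g=(g_b,g_e)$, and let $A$ be a step function close to $S$. By A5,
\[
\|g(c^\ve,b^\ve,S^\ve)-g(c,b,[A]^\ve)\|_{L^1(G_T)}\le C\|(c^\ve-c,\,b^\ve-b,\,S^\ve-[A]^\ve)\|_{L^2(G_T)},
\]
and the same estimate holds for $g(c,b,S)-g(c,b,A)$ on $G_T\times\Omega$. Birkhoff's theorem applies directly to $g(c,b,[A]^\ve)$. By Lemma~\ref{l:strong} we may let $A\to S$, and we obtain
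\[
\int_{G_T}\chi_e^\ve\,g(c^\ve,b^\ve,S^\ve)\,\varphi\to\int_{G_T}\Ex[\chi_e\,g(c,b,S)]\,\varphi .
\]
The terms with $g_f,F_b,F_c$ converge by Lemma~\ref{l:compchem}.

\emph{Membranes.} The functions $R(b^\ve)\cdot\varphi$ are bounded in $L^2(0,T;H^1(G))$ and converge in $L^2(G_T)$. By \eqref{surf} and (T4),
\[
\ve\int_0^T\!\!\int_{\Gamma^\ve}R(b^\ve)\cdot\varphi\to\Ex\sigma\int_{G_T}R(b)\cdot\varphi .
\]

\emph{Fluxes.} The coefficients $D_b(b_3^\ve)$ and $D_e(b_3^\ve)$ are bounded and converge in measure. By Lemma~\ref{l:strong} and (T2), $\mathcal G(v^\ve)\to\mathcal G(v)$ strongly two-scale. So the two fluxes converge weakly two-scale to
\[
\chi_eD_b(\nabla b+B^1)\qquad\text{and}\qquad D(\nabla c+C^1)-\chi_f\mathcal G(v_f)c .
\]
The choice $\varphi=0$ shows that these are orthogonal to $\pot$ and $\potG$, respectively. By \eqref{cellchem}, $B^1=\sum_j\partial_jb\otimes W_b^j$ on $\Omega_e$, and $C^1=\sum_j\partial_jc\,W_c^j+cZ$. The expectations of the fluxes are therefore $D_{b,\rm eff}\nabla b$ and $D_{\rm eff}\nabla c-u_{\rm eff}c$.

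The choice $\varphi_1=0$ now gives \eqref{macrochem} and the initial conditions. The regularity of $\partial_tb$ and $\partial_tc$ is inherited from Lemma~\ref{l:chem}.
\end{proof}

\section{Time interval and regularity of the macroscopic solution}\label{s:time}

\begin{proof}[Proof of Theorem~\ref{t:time}]
(i) If $I^\ve(t)\le N$, then \eqref{H} holds on $(0,t)$ by Lemma~\ref{l:chem}, and $\|S^\ve\|\le C(N)$ there by Lemma~\ref{l:energy}. Since $I^\ve$ is continuous, it follows that
\begin{equation}\label{cont}
I^\ve(t)\le N\quad\Longrightarrow\quad I^\ve(\min\{t+\tau_N,T\})\le N+1,\qquad \tau_N=C(N+1)^{-10}.
\end{equation}
The functions $I^\ve$ are monotone, so by Helly's theorem a subsequence converges at every $t$ to some $I(t)\in[0,\infty]$. If $I(T)<\infty$, then \eqref{H} holds and we are done.

Otherwise let $T_*=\sup\{t:I(t)<\infty\}$. By \eqref{cont}, $T_*>0$ and $I(t)\to\infty$ as $t\uparrow T_*$. Along a diagonal subsequence, Theorems~\ref{t:mech} and~\ref{t:chem} hold on each $(0,t)$ with $t<T_*$. By strong convergence, the bounded functions $s\mapsto\|S^\ve(s)\|$ converge in $L^2(0,t)$ to $\|S(s)\|$. Hence
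\[
I(t)=\int_0^t\|S\|^{10}ds\le C\int_0^t\|\e(u)\|^{10}ds,
\]
and $\|\e(u(t))\|$ is unbounded as $t\uparrow T_*$.

(ii) We omit the superscript $\ve$. Suppose that the terms $(f,\phi)+(g,\chi_e\psi)+(J,\chi_e\e(\phi))$ are added to the right-hand integrand of \eqref{weak}. Repeat the proof of Lemma~\ref{l:energy}, integrating the $J$ term by parts like the $F_u$ term. With norms over $(0,t)$, this gives
\begin{multline}\label{lin}
\mathcal E(t)^{1/2}\le C\Big(\mathcal E(0)^{1/2}+\|u(0)\|+\|(f,g)\|_{L^1(L^2)}\\
+\|(J,F_u)(0)\|_{L^2}+\|\partial_t(J,F_u)\|_{L^1(L^2)}+\|F_p\|_{L^2(L^2)}\Big).
\end{multline}
Write $y=(v,\chi_ep,S)$. First apply \eqref{lin} on $(0,h)$ to the difference between the solution and the state with velocity $v(0)$, pressure $p(0)$ and displacement $u(0)+tv(0)$. By compatibility the sources $f,g$ are bounded in $L^2(G)$. The remaining data are $F_u-F_u(0)$, $F_p-F_p(0)$ and
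\[
J=\bE(0)S(0)-\bE(t)\big(S(0)+t\chi_e\e(v(0))\big).
\]
Every term on the right of \eqref{lin} is $O(h)$, so $\|y(h)-y(0)\|\le Ch$.

Next apply \eqref{lin} to the difference between the solution at $t+h$ and at $t$. Now $f=g=0$ and $J=(\bE(t)-\bE(t+h))S(t+h)$. Using the bound on $\partial_t^2\bE$ and the regularity of $F_u,F_p$, we obtain
\[
\|y(t+h)-y(t)\|\le Ch\Big(1+\int_0^{t+h}\|\partial_tS\|\,ds\Big).
\]
The integral is finite for each $\ve$. Let $h\to0$ and use Gronwall's lemma to get $\|\partial_ty(t)\|\le C$. The limits inherit this bound, which with Lemma~\ref{l:geom}(i) and Korn's inequality gives the stated regularity.

Finally, the proof of Lemma~\ref{l:press} now applies to the time derivative of \eqref{weak}. It shows that $\chi_f(p_f-p)$ is bounded in $L^2(G_T)$ and tends to zero in $L^1(G_T)$. Hence $\chi_f^\ve p_f^\ve\rightharpoonup\chi_fp$ two-scale.
\end{proof}

\end{document}
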